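\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\pnot}{\mathord{\sim}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Vc}{\mathbb{V}^{\circ}}
\newcommand{\mo}[1]{\llbracket#1\rrbracket}
\newcommand{\Gr}{\mathsf{Gr(P)}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}

\begin{document}

\title[The Truth Values Needed for Extensionality]{The Truth Values Needed for Extensionality\\ in Higher-Order Logic Programs with Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rondogiannis and Symeonidou proved that the minimum infinite-valued model of the ground instantiation of a higher-order logic program with negation is extensional. We determine all identifications of truth values under which this remains true. We then find how many truth values extensionality needs in an arbitrary lattice-valued logic. For programs of order at most two, the three values of the well-founded model suffice. For a certain third-order program, every extensional supported valuation that separates true atoms from false ones takes an increasing chain of values of length $\ck$, the first non-recursive ordinal, and this bound is exact. We also exhibit a locally stratified program whose well-founded model is not extensional. Finally, we prove the conjecture that the ground semantics agrees with the domain-theoretic semantics of Charalambidis, \'Esik and Rondogiannis, for all programs without existential predicate variables.
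\end{abstract}

\maketitle

\section{Introduction}

A semantics for higher-order logic programs is \emph{extensional} if predicates that agree on all arguments can be exchanged for each other. There are two classical ways to obtain such a semantics for positive programs. Wadge~\cite{Wad91} interprets types as domains of functions, while Bezem~\cite{Bez99,Bez01} treats the ground instantiation as a propositional program. The two agree on \emph{definitional} programs, those in which every predicate variable of a clause occurs in its head~\cite{CRS15}.

Both methods have been extended to negation by means of the infinite-valued logic of~\cite{RW05}. The domain-theoretic extension is due to Charalambidis, \'Esik and Rondogiannis~\cite{CER14}. Bezem's method was extended by Rondogiannis and Symeonidou~\cite{RS18}, whose main theorem says that the minimum infinite-valued model of the ground instantiation is always extensional. They also showed that its collapse to three values, the well-founded model, is extensional for stratified programs but not in general~\cite{RS17}. Later work developed well-founded, stable and equilibrium semantics over spaces of functions~\cite{CRS18,BCC24,CCKR26}. These semantics are not required to agree with the well-founded model of the ground instantiation.

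For Bezem's method we thus know one truth domain that works and one that fails. This leaves open what happens between them, and whether some unrelated, smaller logic would do. We answer both questions. Our contributions are the following:
\begin{itemize}
\item We characterize the equivalence relations on truth values modulo which the infinite-valued model of every program is extensional (Theorem~\ref{main}). The main theorem of~\cite{RS18} and the general negative result of~\cite{RS17} are two instances. Among these relations, those that keep true and false apart have exactly two maximal members.

\item We prove that three values suffice for all programs of order at most two, with no stratification assumption (Theorem~\ref{second}). At order three, every lattice-valued logic that respects the well-founded model needs a chain of $\ck$ values (Theorem~\ref{lower}). The infinite-valued model meets this bound.

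\item We show that the positive result of~\cite{RS17} does not extend from stratified to locally stratified programs (Theorem~\ref{local}).

\item We prove the conjecture of~\cite[Section~9]{RS18} that the two infinite-valued semantics coincide on a large fragment. They do so on all definitional programs, and no type of existential predicate variable can be added (Theorem~\ref{equiv} and Example~\ref{sharp}).
\end{itemize}

Section~\ref{overview} explains the ideas informally. Sections~\ref{iv} and~\ref{language} present the infinite-valued semantics and the source language, with the lemmas we need about them. Sections~\ref{collapse}--\ref{domain} establish the four contributions in turn, and Section~\ref{conclusions} lists remaining questions.

\section{An Intuitive Overview of the Results}\label{overview}

The following program is essentially the counterexample of~\cite{RS17}:
\[
\begin{array}{ll}
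\mathtt{p\ A}\leftarrow \mathtt{A} & \mathtt{q\ A}\leftarrow \mathtt{nt\ (nt\ A)}\\
\mathtt{nt\ A}\leftarrow \pnot\mathtt{A}\qquad & \mathtt{s\ Q}\leftarrow \mathtt{Q\ (s\ Q)}
\end{array}
\]
With three truth values, $\mathtt p$ and $\mathtt q$ are both the identity. Yet $\mathtt{s\ p}$ is false, since it lies on a positive loop, and $\mathtt{s\ q}$ is undefined, since it lies on a loop through negation. The infinite-valued semantics escapes the problem because each negation weakens a truth value, so that $\mathtt p$ and $\mathtt q$ are no longer equal.

To see which distinctions between values matter, we cut the chain of truth values at a threshold. The atoms above a threshold are obtained from the atoms above an earlier one by computing a least model, and such a step preserves extensionality. We may therefore forget thresholds, provided that we retain those on which the remaining ones depend.

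Our lower bounds reuse the predicate $\mathtt s$, but apply it to two maps on \emph{pairs} of truth values:
\[
p(x,y)=(x\vee\pnot y,\ y),\qquad q(x,y)=(x,\ y\vee\pnot x).
\]
Recursion through $p$ produces $(\mathit{true},\mathit{false})$, and recursion through $q$ produces $(\mathit{false},\mathit{true})$. Both maps fix both pairs. If the program can name no other pair, then $p$ and $q$ are indistinguishable although their recursions differ. A logic can avoid this only by producing a new false value. We force it to do so again and again, along a recursive ordering.

\section{The Infinite-valued Semantics}\label{iv}

Let $\Pi$ be a countable propositional program with negation. Its clause bodies are finite and may contain the constants $\mathsf{true}$ and $\mathsf{false}$. Following~\cite{RW05}, we use the complete chain $\V$ of truth values
\[
F_0<F_1<\cdots<F_\alpha<\cdots<0<\cdots<T_\alpha<\cdots<T_1<T_0,
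\]
where $\alpha$ ranges over the countable ordinals. The $F_\alpha$ are the \emph{false} values and the $T_\alpha$ the \emph{true} ones. Both $F_\alpha$ and $T_\alpha$ have \emph{order} $\alpha$, and $0$ has order $+\infty$. We put $\pnot F_\alpha=T_{\alpha+1}$, $\pnot T_\alpha=F_{\alpha+1}$ and $\pnot0=0$. The constants $\mathsf{true}$ and $\mathsf{false}$ have the values $T_0$ and $F_0$, and a body has the minimum of the values of its literals. A \emph{model} maps atoms to $\V$ so that the head of each clause is at least its body.

\begin{defi}
For $x,y\in\V$ we write $x\sqsubseteq_\alpha y$ in two cases: when $x=y$ has order less than $\alpha$; and when both have order at least $\alpha$, $x=T_\alpha$ implies $y=T_\alpha$, and $y=F_\alpha$ implies $x=F_\alpha$. This relation extends pointwise to functions. We write $=_\alpha$ for the associated equivalence, and $I=_{<\alpha}J$ if $I=_\beta J$ for all $\beta<\alpha$. Finally, $I\sqsubseteq J$ means that $I=J$, or that for some $\alpha$ we have $I\sqsubseteq_\alpha J$ but not $I=_\alpha J$.
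\end{defi}

Thus $x=_{<\alpha}y$ says that $x$ and $y$ are equal or both have order at least $\alpha$. It follows from the definition that
\begin{equation}\label{lex}
I\sqsubseteq J\ \text{ and }\ I=_{<\alpha}J\quad\text{imply}\quad I\sqsubseteq_\alpha J.
\end{equation}

\begin{thm}[\cite{RW05}]\label{rw}
$\Pi$ has a model $G$ such that $G\sqsubseteq I$ for every model $I$. The value $G(A)$ is the least upper bound of the values of the bodies of the clauses for $A$. The atoms with true values, false values and value $0$ are respectively the true, false and undefined atoms of the well-founded model.
\end{thm}

In the well-founded model~\cite{VRS91}, the head of a clause with a true body is true. All members of a set of atoms are false if the set is \emph{unfounded}, meaning that each clause for a member has a false literal or a positive literal from the set.

For a set $Y$ of atoms, let $\Gamma(Y)$ be the least model of the reduct of $\Pi$ with respect to $Y$~\cite{GL88}. The reduct discards the clauses that negate a member of $Y$, and erases the negative literals of the other clauses. The operator $\Gamma$ reverses inclusions. We write $\{G\ge x\}$ for $\{A\mid G(A)\ge x\}$, and similarly for $>$. The next lemma identifies the thresholds of $G$ with stages of Van Gelder's alternating fixpoint construction~\cite{VG93}.

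\begin{lem}\label{cuts}
For every countable ordinal $\alpha$,
\[
\{G\ge T_\alpha\}=\Gamma\{G\ge F_\alpha\}\qquad\text{and}\qquad\{G>F_\alpha\}=\Gamma\{G>T_\alpha\}.
\]
\end{lem}
\begin{proof}
We use induction on $\alpha$. Call the two right-hand sides $X$ and $Y$. Observe that
\begin{equation}\label{neg}
\pnot x\ge T_\alpha\iff x<F_\alpha,\qquad\qquad \pnot x>F_\alpha\iff x\le T_\alpha.
\end{equation}
Since $G$ is a model, this gives $X\subseteq\{G\ge T_\alpha\}$ and $Y\subseteq\{G>F_\alpha\}$. By the induction hypothesis and because $\Gamma$ reverses inclusions, $\{G>T_\alpha\}\subseteq X\subseteq Y$.

Let $I$ agree with $G$ wherever $G$ has order less than $\alpha$. On the other atoms let $I$ be $T_\alpha$ in $X$, $T_{\alpha+1}$ in $Y\setminus X$, and $F_\alpha$ outside $Y$. Then $I\sqsubseteq_\alpha G$, $\{I\ge T_\alpha\}=X$ and $\{I>F_\alpha\}=Y$. To see that $I$ is a model, take a clause with head $A$ whose body has value $b$ under $I$.
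\begin{enumerate}
\item Suppose $b\le F_\alpha$ or $b>T_\alpha$. Whether a literal has value at least $b$ depends only on the values of order less than $\alpha$, on which $I$ and $G$ agree. As $G$ is a model, $I(A)\ge b$.
\item Suppose $b=T_\alpha$. By~\eqref{neg} the clause survives in the reduct that defines $X$, and its positive atoms lie in $X$. Hence $A\in X$ and $I(A)\ge b$.
\item Suppose $F_\alpha<b<T_\alpha$. In the same way $A\in Y$, so $I(A)\ge T_{\alpha+1}\ge b$.
\end{enumerate}
Therefore $G\sqsubseteq I$, and~\eqref{lex} gives $G=_\alpha I$. This is the assertion.
\end{proof}

Put $Z_\xi=\{G>T_{2\cdot\xi}\}$, where $2\cdot(\lambda+n)=\lambda+2n$ for limit $\lambda$ and finite $n$. The lemma shows that
\begin{equation}\label{iterates}
Z_0=\emptyset,\qquad Z_{\xi+1}=\Gamma(\Gamma(Z_\xi)),\qquad Z_\lambda=\bigcup_{\xi<\lambda}Z_\xi\quad\text{for limit }\lambda.
\end{equation}
Let $Z=\{G>0\}$ and $Z^+=\{G\ge0\}$. As there are only countably many atoms, $Z_\xi=Z$ for large $\xi$. Taking $\alpha$ large in the lemma gives $Z=\Gamma(Z^+)$ and $Z^+=\Gamma(Z)$.

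\section{The Syntax and Semantics of $\mathcal H$}\label{language}

We work with the language $\mathcal H$ of~\cite{RS18}. Its predicate types and argument types are given by $\pi:=o\mid\rho\to\pi$ and $\rho:=\iota\mid\pi$. Terms are built by typed application from variables, predicate constants, individual constants, and function symbols of types $\iota^n\to\iota$. In particular, a term of type $\iota$ contains no predicate variable. An \emph{atom} is a term of type $o$. A \emph{literal} is an atom, a negated atom, or an equality $E_1\approx E_2$ between terms of type $\iota$.

\begin{defi}
A \emph{program} is a finite set of clauses $\mathsf p\ V_1\cdots V_n\leftarrow L_1,\ldots,L_m$. The head is an atom formed from a predicate constant $\mathsf p$ and distinct variables, and the $L_i$ are literals. The other variables of the clause are \emph{existential}. A program is \emph{definitional} if all its existential variables have type $\iota$.
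\end{defi}

The type $\iota$ has order $0$. The order of $\rho_1\to\cdots\to\rho_n\to o$ is one more than the largest order of a $\rho_i$, and is $1$ if $n=0$. So the first-order types are $\iota^n\to o$ for $n\ge0$. The order of a program is the largest order of its predicate constants.

Given a program $\mathsf P$, let $U_\rho$ be the set of ground terms of type $\rho$ over its symbols. The ground instantiation $\Gr$ is obtained by replacing the variables of each clause with such terms in all possible ways. A ground equality counts as $\mathsf{true}$ if its sides are identical, and as $\mathsf{false}$ otherwise. We regard $\Gr$ as a propositional program over $U_o$. From now on $G=G_{\mathsf P}$ and $\Gamma$ refer to $\Gr$, and so does the phrase ``the well-founded model of $\mathsf P$''.

\begin{defi}[\cite{Bez99,RS18}]
A \emph{valuation} is a function $v$ with domain $U_o$. Define $E\cong E'$ by induction on the type. At type $\iota$ it means $E=E'$, and at type $o$ it means $v(E)=v(E')$. At type $\rho\to\pi$ it means that $E\,D\cong E'\,D'$ for all $D\cong D'$ in $U_\rho$. The valuation is \emph{extensional} if $E\cong E$ for every ground term $E$.
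\end{defi}

It is convenient to use pointwise equality instead. At type $\iota$, let $D\simeq D'$ mean $D=D'$. At a predicate type, let it mean that $v(D\,\bar C)=v(D'\,\bar C)$ for all complete lists $\bar C$ of ground arguments.

\begin{lem}\label{criterion}
A valuation is extensional if and only if $D\simeq D'$ implies $E\,D\simeq E\,D'$ for all ground terms $E,D,D'$ of matching types.
\end{lem}
\begin{proof}
It suffices to show that either condition makes $\cong$ equal to $\simeq$, since the other condition then follows. We use induction on types, the base types being immediate. At type $\rho\to\pi$, by the induction hypothesis, $E\cong E'$ says that $E\,D\simeq E'\,D'$ whenever $D\simeq D'$. Taking $D=D'$ gives $E\simeq E'$. Conversely, let $E\simeq E'$ and $D\simeq D'$. Either condition yields $E\,D\simeq E\,D'$, and clearly $E\,D'\simeq E'\,D'$.
\end{proof}

Not every element of $\V$ is the value of an atom. Write $\Omega=\ck$, and let
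\[
\Vc=\{0\}\cup\{F_n,T_n\mid n<\omega\}\cup\{F_{\lambda+2n},T_{\lambda+2n+1}\mid \lambda<\Omega\text{ a limit},\ n<\omega\}.
\]
This set is closed under negation. To show that it consists exactly of the attained values, we need three classical facts. The connection between the well-founded semantics and $\Omega$ goes back to Schlipf~\cite{Sch95}.
\begin{enumerate}
\item The iteration from $\emptyset$ of a monotone arithmetical operator on subsets of $\mathbb N$ is stationary from stage $\Omega$ on~\cite{Spe61}.
\item There is a recursive strict linear order $\prec$ on $\mathbb N$ whose largest well-ordered initial segment $\mathcal O$ has type $\Omega$~\cite{Har68}. We write $|n|$ for the rank of $n\in\mathcal O$.
\item Every recursive relation on $\mathbb N$ is defined in the least model of a negation-free first-order program over zero and successor~\cite[Section~9]{Llo87}.
\end{enumerate}
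Fix such a program $\mathsf{Def}$ in which $\mathtt{less}$ defines $\prec$ and $\mathtt{neq}$ defines $\neq$. Equality literals allow us to write it in $\mathcal H$. We identify numbers with numerals. Our extensions of $\mathsf{Def}$ add no terms of type $\iota$ and no clauses for its predicates. By Lemma~\ref{cuts} with $\alpha=0$, its atoms have value $T_0$ when they are in its least model and $F_0$ otherwise.

Let $\mathsf C$ consist of $\mathsf{Def}$ and the following clauses, where $\mathtt A$ and $\mathtt B$ have type $o$:
\[
\begin{array}{lll}
\mathtt{c\ X}\leftarrow\mathtt{less\ Y\ X},\ \pnot(\mathtt{d\ Y})\qquad & \mathtt{tt}\leftarrow & \mathtt{or\ A\ B}\leftarrow\mathtt A\\
\mathtt{d\ X}\leftarrow\pnot(\mathtt{c\ X}) & \mathtt u\leftarrow\pnot\mathtt u\qquad & \mathtt{or\ A\ B}\leftarrow\mathtt B\\
\mathtt{nt\ A}\leftarrow\pnot\mathtt A
\end{array}
\]

\begin{lem}\label{values}
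For every program $\mathsf P$, all values of $G_{\mathsf P}$ lie in $\Vc$. The model $G_{\mathsf C}$ takes every value in $\Vc$.
\end{lem}
\begin{proof}
Since bodies are finite, $\Gamma$ maps the intersection of a decreasing chain to the union of the images. So for a limit $\lambda$, Lemma~\ref{cuts} gives $\{G\ge T_\lambda\}=\bigcup_{\beta<\lambda}\{G\ge T_\beta\}$, and $G$ omits $T_\lambda$. If $G$ omits $T_\alpha$, then
\[
\{G>F_{\alpha+1}\}=\Gamma\{G\ge T_\alpha\}=\Gamma\{G>T_\alpha\}=\{G>F_\alpha\},
\]
so it omits $F_{\alpha+1}$. In the same way, if it omits $F_\alpha$ then it omits $T_{\alpha+1}$. Hence it omits $T_\lambda,F_{\lambda+1},T_{\lambda+2},\ldots$.

Next, add to $\Gr$ a new atom $r_A$ and a clause $r_A\leftarrow\pnot A$ for each $A\in U_o$. By Lemma~\ref{cuts} and induction, the old atoms keep their values. The enlarged program is recursive, so its operator $\Gamma\circ\Gamma$ is arithmetical and monotone. By~\eqref{iterates} and fact~(1), it has no true value of order at least $2\cdot\Omega=\Omega$. If $G(A)=F_\alpha$ then $r_A$ has value $T_{\alpha+1}$, so $\alpha<\Omega$ as well.

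For $\mathsf C$, Theorem~\ref{rw} and induction on $|n|$ give
\begin{equation}\label{cd}
G(\mathtt c\ n)=F_{2\cdot|n|},\qquad G(\mathtt d\ n)=T_{2\cdot|n|+1}\qquad(n\in\mathcal O).
\end{equation}
Repeated application of $\mathtt{nt}$ to $\mathtt{tt}$ gives $T_0,F_1,T_2,\ldots$. Finally $G(\mathtt u)=\pnot G(\mathtt u)$, so $G(\mathtt u)=0$.
\end{proof}

\section{Extensionality of the Collapsed Semantics}\label{collapse}

In this section we decide which truth values can be identified. For an equivalence relation $\equiv$ on $\Vc$, let $G_{\mathsf P}/{\equiv}$ be the valuation that maps $A$ to the class of $G_{\mathsf P}(A)$.

\begin{defi}
An equivalence relation $\equiv$ on $\Vc$ is a \emph{congruence} if
\begin{enumerate}
\item[(C1)] every class is an interval of $\Vc$ with a greatest element, and
\item[(C2)] $x\equiv y$ implies $\pnot x\equiv\pnot y$.
\end{enumerate}
\end{defi}

We first show how replacement of terms interacts with $\Gamma$. Fix a variable $V$ of predicate type. A \emph{context} is an atom over the symbols of the program that contains no variable other than $V$. We write $E[D]$ for the result of substituting $D$ for $V$ in $E$. The case distinction below comes from the extensionality proofs of~\cite{Bez99,RS18}. As in Milner's context lemma~\cite{Mil77}, we apply it to pointwise equality.

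\begin{lem}\label{transfer}
Let $D,D'$ be ground terms of the type of $V$, and let $Y,Y'\subseteq U_o$. Assume that:
\begin{enumerate}
\item[(a)] $A[D']\in Y'$ implies $A[D]\in Y$, for every context $A$;
\item[(b)] for every context $A=V\,E_1\cdots E_k$, if $A[D]\in\Gamma(Y)$ and $D\,E_1[D']\cdots E_k[D']\in\Gamma(Y')$, then $A[D']\in\Gamma(Y')$.
\end{enumerate}
Then $A[D]\in\Gamma(Y)$ implies $A[D']\in\Gamma(Y')$, for every context $A$.
\end{lem}
\begin{proof}
Write $\Gamma(Y)=\bigcup_nX_n$, where $X_0=\emptyset$ and $X_{n+1}$ is the set of immediate consequences of $X_n$ in the reduct. We prove by induction on $n$ that $A[D]\in X_n$ implies $A[D']\in\Gamma(Y')$ for all contexts $A$. Let $A[D]\in X_{n+1}$.

Suppose first that $A=\mathsf p\,E_1\cdots E_k$ for a constant $\mathsf p$. Then $A[D]$ is derived from $X_n$ by a ground instance of a clause with head $\mathsf p\,V_1\cdots V_k$. In that clause, replace each $V_i$ by $E_i$ and each existential variable by its ground value. We obtain $A\leftarrow L_1,\ldots,L_m$, in which only $V$ can occur. Substituting $D$ gives the instance we started from, and substituting $D'$ gives another clause of $\Gr$. In the latter the equalities are still true, because they do not contain $V$. Its positive atoms lie in $\Gamma(Y')$ by the induction hypothesis, and its negated atoms lie outside $Y'$ by~(a). Hence $A[D']\in\Gamma(Y')$.

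Now let $A=V\,E_1\cdots E_k$. The context $A^*=D\,E_1\cdots E_k$ begins with a constant, and $A^*[D]=A[D]\in X_{n+1}$. By the first case $A^*[D']\in\Gamma(Y')$, and~(b) applies.
\end{proof}

\begin{thm}[Extensionality]\label{main}
Let $\equiv$ be an equivalence relation on $\Vc$. Then $G_{\mathsf P}/{\equiv}$ is extensional for every program $\mathsf P$ if and only if $\equiv$ is a congruence.
\end{thm}
\begin{proof}
\emph{Sufficiency.} Fix $\mathsf P$, and terms $D\simeq D'$ of predicate type, where $\simeq$ refers to $G/{\equiv}$. Call $X\subseteq U_o$ \emph{invariant} if $A[D]\in X\iff A[D']\in X$ for all contexts $A$. Call an upward closed set $S\subseteq\Vc$ \emph{saturated} if it is a union of classes. We show that $G^{-1}(S)$ is invariant for every saturated $S$. Since classes are intervals, any two of them are separated by a saturated set. It will follow that $G(A[D])\equiv G(A[D'])$ for all contexts. The contexts $E\,V\,\bar C$ and Lemma~\ref{criterion} then give extensionality.

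Write $[\ge x]$ and $[>x]$ for the members of $\Vc$ that are at least $x$ and greater than $x$. Every upward closed subset of $\Vc$ is $[\ge F_\alpha]$ or $[>T_\alpha]$ for some $\alpha\le\Omega$. Put $S^-=\{x\in\Vc\mid\pnot x\notin S\}$. By (C2), $S^-$ is saturated whenever $S$ is. By~\eqref{neg},
\[
[\ge T_\alpha]^-=[\ge F_\alpha],\qquad [>F_\alpha]^-=[>T_\alpha].
\]
We prove by induction on $\alpha\le\Omega$ that each of the four sets in this display has an invariant preimage if it is saturated.

We begin with $[\ge F_\alpha]$ and $[>T_\alpha]$. For $\alpha=0$ they are $\Vc$ and $\emptyset$. For $\alpha=\beta+1$ they are $[>F_\beta]$ and $[\ge T_\beta]$, and the induction hypothesis applies. Let $\alpha$ be a limit. Then $[>T_\alpha]^-=[\ge F_\alpha]$, so if either set is saturated, $[\ge F_\alpha]$ is. Its complement is then a union of classes and has no greatest element. By (C1), the set $J$ of those $\beta<\alpha$ for which $F_\beta$ is the greatest element of a class is cofinal in $\alpha$. For $\beta\in J$ the set $[>F_\beta]$ is saturated, and hence so is $[>T_\beta]$. We have
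\[
[\ge F_\alpha]=\bigcap_{\beta\in J}[>F_\beta],\qquad [>T_\alpha]=\bigcup_{\beta\in J}[>T_\beta].
\]
Unions and intersections of invariant sets are invariant, so this case is complete.

Now let $S$ be $[\ge T_\alpha]$ or $[>F_\alpha]$, and suppose it is saturated. Then $Y=G^{-1}(S^-)$ is invariant by the previous paragraph, and $G^{-1}(S)=\Gamma(Y)$ by Lemma~\ref{cuts}. Apply Lemma~\ref{transfer} with $Y'=Y$. Condition~(a) is the invariance of $Y$. Condition~(b) holds because $D$ and $D'$ have equivalent values on equal arguments and $S$ is saturated. Exchanging $D$ and $D'$ gives the converse implication, so $G^{-1}(S)$ is invariant.

\medskip
\emph{Necessity.} Assume that $G_{\mathsf P}/{\equiv}$ is always extensional. In $\mathsf C$ every element of $\Vc$ is the value of an atom. By Lemma~\ref{criterion}, applied to $\mathtt{nt}$ and $\mathtt{or}$, $x\equiv y$ implies $\pnot x\equiv\pnot y$ and $\max(x,z)\equiv\max(y,z)$ for all $z\in\Vc$. The first property is (C2). The second shows that classes are intervals: if $x\le z\le y$ and $x\equiv y$, then $z\equiv y$.

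Suppose that a class $\mathcal K$ has no greatest element. Every nonempty set of values that are at least $0$ has a greatest element. So $\mathcal K$ is a final segment of $\{x\in\Vc\mid x<F_\lambda\}$ for a limit $\lambda\le\Omega$. Choose $m\in\mathcal O$ with $G(\mathtt c\ m)=F_\delta\in\mathcal K$. We extend $\mathsf C$ in two ways, neither of which affects the computation of~\eqref{cd}.

If $\lambda<\Omega$, choose $n\in\mathcal O$ with $|n|=\lambda$ and add
\[
\begin{array}{ll}
\mathtt{g\ X}\leftarrow\mathtt c\ m & \mathtt{h\ X}\leftarrow\mathtt c\ m\\
\mathtt{ex\ Q}\leftarrow\mathtt{Q\ X}\qquad & \mathtt{h\ X}\leftarrow\mathtt{less\ X}\ n,\ \mathtt{c\ X}
\end{array}
\]
All values of $\mathtt g$ and $\mathtt h$ lie in $\mathcal K$, so $\mathtt g\simeq\mathtt h$. But $G(\mathtt{ex\ g})=F_\delta\in\mathcal K$, while $G(\mathtt{ex\ h})=F_\lambda\notin\mathcal K$. This contradicts Lemma~\ref{criterion}.

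If $\lambda=\Omega$, all false values in $\Vc$ of order at least $\delta$ are equivalent. Every true value in $\Vc$ of order at least $\delta+1$ is the negation of one of them, so these true values are equivalent too. We add a truncated version of the example of~\cite{RS17}:
\[
\begin{array}{ll}
\mathtt{p\ A}\leftarrow\mathtt c\ m & \mathtt{q\ A}\leftarrow\mathtt{p\ (nt\ (nt\ A))}\\
\mathtt{p\ A}\leftarrow\mathtt A,\ \mathtt d\ m\qquad & \mathtt{s\ Q}\leftarrow\mathtt{Q\ (s\ Q)}
\end{array}
\]
Put $e(x)=\max(F_\delta,\min(x,T_{\delta+1}))$. On an atom of value $x$, the predicates $\mathtt p$ and $\mathtt q$ take the values $e(x)$ and $e(\pnot\pnot x)$. The class of $e(x)$ depends only on whether $x$ is false, $0$ or true, so $\mathtt p\simeq\mathtt q$. The set $\{\mathtt{s\ p},\ \mathtt{p\ (s\ p)}\}$ is unfounded. Hence $G(\mathtt{s\ p})$ is false and at least $F_\delta$, and it lies in $\mathcal K$. On the other hand, $x=G(\mathtt{s\ q})$ satisfies $x=e(\pnot\pnot x)$. The right-hand side exceeds $x$ when $x$ is false and is below $x$ when $x$ is true. So $x=0\notin\mathcal K$, again contradicting Lemma~\ref{criterion}.
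\end{proof}

The identity is a congruence, which gives the theorem of~\cite{RS18}. The collapse to three values violates (C1), which gives the negative result of~\cite{RS17}. The congruences that retain the well-founded model can be listed in full.

\begin{cor}\label{list}
The congruences that identify no true value with a false one are exactly the relations obtained by merging each pair in a final segment, possibly empty, of one of the lists
\[
\{T_0,T_1\},\ \{F_1,F_2\},\ \{T_2,T_3\},\ \ldots\qquad\text{and}\qquad
\{F_0,F_1\},\ \{T_1,T_2\},\ \{F_2,F_3\},\ \ldots
\]
(all subscripts finite). In particular, there are exactly two coarsest such congruences.
\end{cor}
\begin{proof}
The relations described satisfy (C1) and (C2). Conversely, let $\equiv$ be a congruence that separates true from false. The class of $0$ is a singleton, since $x\equiv0$ implies $x\equiv\pnot x$. Suppose $x\equiv\pnot\pnot x$ for some $x\ne0$. Negating if necessary, we may take $x$ false. The greatest element $y$ of its class is false, and $\pnot\pnot y\equiv\pnot\pnot x\equiv y$. This is impossible, as $\pnot\pnot y>y$.

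Since classes are intervals of $\Vc$, it follows that every class with more than one element is a pair from one of the lists. By (C2), all later pairs of that list are merged too. If both lists were used, we would have $F_n\equiv F_{n+1}\equiv F_{n+2}$ for large $n$, which we have just excluded.
\end{proof}

\section{The Number of Truth Values Required}\label{number}

We now ask how many values are needed at a given order, in any logic. Up to order two the answer is that the well-founded model is enough.

\begin{thm}\label{second}
The well-founded model of every program of order at most two is extensional.
\end{thm}
\begin{proof}
Let $\simeq$ refer to the well-founded model. In such a program every argument of predicate type is first-order. By Lemma~\ref{criterion}, it suffices to take $D\simeq D'$ of first-order type and show that $A[D]$ and $A[D']$ have the same well-founded value for every context $A$. If $A$ begins with $V$, its arguments have type $\iota$ and do not contain $V$. For these contexts the assertion therefore holds by assumption.

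With the notation of~\eqref{iterates}, we prove by induction on $\xi$ that
\begin{equation}\label{claim}
A[D']\in Z_\xi\ \text{ implies }\ A[D]\in Z,\quad\text{for every context }A.
\end{equation}
Zero and limit stages are immediate. Assume~\eqref{claim} for $\xi$, and apply Lemma~\ref{transfer} with $Y=Z$ and $Y'=Z_\xi$. Condition~(a) is~\eqref{claim}. For~(b), if $A$ begins with $V$ and $A[D]\in\Gamma(Z)=Z^+$, then $A[D']\in Z^+\subseteq\Gamma(Z_\xi)$. We obtain
\begin{equation}\label{claimplus}
A[D]\in Z^+\ \text{ implies }\ A[D']\in\Gamma(Z_\xi),\quad\text{for every context }A.
\end{equation}
Apply the lemma again with $D$ and $D'$ exchanged, $Y=\Gamma(Z_\xi)$ and $Y'=Z^+$. Condition~(a) is now~\eqref{claimplus}. For~(b), if $A$ begins with $V$ and $A[D']\in Z_{\xi+1}\subseteq Z$, then $A[D]\in Z=\Gamma(Z^+)$. The conclusion is~\eqref{claim} for $\xi+1$.

For large $\xi$ we have $Z_\xi=Z$. Statements~\eqref{claim} and~\eqref{claimplus}, and their versions with $D$ and $D'$ exchanged, then finish the proof.
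\end{proof}

At order three the answer changes. We allow any lattice of truth values and assume nothing about its negation.

\begin{defi}
Let $W$ be a complete lattice with an arbitrary function $\pnot:W\to W$. Extend a valuation $v:U_o\to W$ to literals by $v(\pnot A)=\pnot v(A)$, $v(\mathsf{true})=\top$ and $v(\mathsf{false})=\bot$. We call $v$ \emph{supported} if, for every $A\in U_o$,
\[
v(A)=\bigvee\{v(L_1)\wedge\cdots\wedge v(L_m)\mid (A\leftarrow L_1,\ldots,L_m)\in\Gr\}.
\]
We call $v$ \emph{faithful} if $v(A)\ne v(B)$ whenever $A$ is true and $B$ is false in the well-founded model.
\end{defi}

The model $G$ is supported, faithful and extensional. By Lemma~\ref{values}, its values on false atoms lie in a chain of order type $\Omega$. The next theorem shows that no logic can do with a shorter chain.

\begin{thm}\label{lower}
There is a definitional program $\mathsf U$ of order three with the following property. For every complete lattice $W$ with a function $\pnot$, and every supported, faithful and extensional valuation $v:U_o\to W$, the values of $v$ on the false atoms of the well-founded model include a strictly increasing chain of order type $\ck$.
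\end{thm}
\begin{proof}
Choose $k\ge3$ larger than the arity of every predicate of $\mathsf{Def}$, and put $\tau=\iota^k\to o$. Let $\bar{\mathtt W}$ be a list of $k-2$ individual variables. Their only purpose is to keep other predicates out of the type $\tau$. The program $\mathsf U$ consists of $\mathsf{Def}$ and the following clauses, where $\mathtt R:\tau$ and $\mathtt Q:\tau\to\tau$, and the other variables have type $\iota$:
\[
\begin{array}{l}
\mathtt{f\ X\ Y}\leftarrow\mathtt{neq\ X\ Y}\\
\mathtt{f\ X\ Y}\leftarrow\mathtt{less\ Z\ X},\ \mathtt{j\ Z}\\[3pt]
\mathtt{j\ X}\leftarrow\mathtt{f\ X\ X}\\
\mathtt{j\ X}\leftarrow\pnot(\mathtt{s\ (p\ X)\ X\ 0}\ \bar{\mathtt W})\\
\mathtt{j\ X}\leftarrow\pnot(\mathtt{s\ (q\ X)\ X\ 1}\ \bar{\mathtt W})\\[3pt]
\mathtt{s\ Q\ Y\ K}\ \bar{\mathtt W}\leftarrow\mathtt{Q\ (s\ Q)\ Y\ K}\ \bar{\mathtt W}\\[3pt]
\mathtt{p\ X\ R\ Y\ K}\ \bar{\mathtt W}\leftarrow\mathtt{f\ X\ Y}\\
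\mathtt{p\ X\ R\ Y\ K}\ \bar{\mathtt W}\leftarrow\mathtt{R\ Y\ K}\ \bar{\mathtt W}\\
\mathtt{p\ X\ R\ Y\ K}\ \bar{\mathtt W}\leftarrow(\mathtt K\approx\mathtt 0),\ \pnot(\mathtt{R\ Y\ 1}\ \bar{\mathtt W})\\[3pt]
\mathtt{q\ X\ R\ Y\ K}\ \bar{\mathtt W}\leftarrow\mathtt{f\ X\ Y}\\
\mathtt{q\ X\ R\ Y\ K}\ \bar{\mathtt W}\leftarrow\mathtt{R\ Y\ K}\ \bar{\mathtt W}\\
\mathtt{q\ X\ R\ Y\ K}\ \bar{\mathtt W}\leftarrow(\mathtt K\approx\mathtt 1),\ \pnot(\mathtt{R\ Y\ 0}\ \bar{\mathtt W})
\end{array}
\]
The ground terms of type $\tau\to\tau$ are $\mathtt p\ m$ and $\mathtt q\ m$, for numerals $m$. Those of type $\tau$ are $\mathtt s\,(\mathtt p\ m)$, $\mathtt s\,(\mathtt q\ m)$, and, recursively, $\mathtt p\ m\ R$ and $\mathtt q\ m\ R$ with $R\in U_\tau$.

\emph{Step 1: the well-founded model.} We show by induction on $n\in\mathcal O$ that $\mathtt f\ n\ n$ and $\mathtt j\ n$ are false, and that for all numerals $\bar w$,
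\begin{equation}\label{differ}
\mathtt s\,(\mathtt p\ n)\ n\ 0\ \bar w\ \text{ is true},\qquad \mathtt s\,(\mathtt q\ n)\ n\ 0\ \bar w\ \text{ is false}.
\end{equation}
By the induction hypothesis every body for $\mathtt f\ n\ n$ is false, so this atom is false. Hence the two atoms $\mathtt s\,(\mathtt p\ n)\ n\ 1\ \bar w$ and $\mathtt p\ n\ (\mathtt s\,(\mathtt p\ n))\ n\ 1\ \bar w$ form an unfounded set. The third clause for $\mathtt p$ now makes $\mathtt s\,(\mathtt p\ n)\ n\ 0\ \bar w$ true. Symmetrically, $\mathtt s\,(\mathtt q\ n)\ n\ 0\ \bar w$ is false and $\mathtt s\,(\mathtt q\ n)\ n\ 1\ \bar w$ is true. Therefore every body for $\mathtt j\ n$ is false.

\emph{Step 2: $v(\mathtt f\ n\ n)<v(\mathtt j\ n)$ for $n\in\mathcal O$.} By induction on derivations, every atom in the least model of $\mathsf{Def}$ has value $\top$. Hence $v(\mathtt f\ m\ m')=\top$ when $m\ne m'$.

Put $\varphi=v(\mathtt f\ n\ n)$. The first clause for $\mathtt j$ gives $\varphi\le v(\mathtt j\ n)$. Suppose that equality holds. Fix $\bar w$, and for $R\in U_\tau$ write
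\[
\langle R\rangle=\bigl(v(R\ n\ 0\ \bar w),\ v(R\ n\ 1\ \bar w)\bigr).
\]
If $\langle R\rangle=(x,y)$, then supportedness gives
\begin{equation}\label{pq}
\langle\mathtt p\ n\ R\rangle=(\varphi\vee x\vee\pnot y,\ \varphi\vee y),\qquad
\langle\mathtt q\ n\ R\rangle=(\varphi\vee x,\ \varphi\vee y\vee\pnot x).
\end{equation}
Call $(x,y)$ \emph{balanced} if $\varphi\vee\pnot y\le x$ and $\varphi\vee\pnot x\le y$. Both maps in~\eqref{pq} fix every balanced pair. We claim that $\langle R\rangle$ is balanced for all $R\in U_\tau$, by induction on $R$.
\begin{enumerate}
\item If $R$ is $\mathtt p\ m\ R'$, $\mathtt q\ m\ R'$, $\mathtt s\,(\mathtt p\ m)$ or $\mathtt s\,(\mathtt q\ m)$ with $m\ne n$, then $\langle R\rangle=(\top,\top)$, which is balanced.
\item If $R$ is $\mathtt p\ n\ R'$ or $\mathtt q\ n\ R'$, then $\langle R'\rangle$ is balanced and so $\langle R\rangle=\langle R'\rangle$.
\item Let $R=\mathtt s\,(\mathtt p\ n)$ and $\langle R\rangle=(x,y)$. The clause for $\mathtt s$ gives $\langle R\rangle=\langle\mathtt p\ n\ R\rangle$, so $\varphi\vee\pnot y\le x$ and $\varphi\le y$. The second clause for $\mathtt j$ gives $\pnot x\le v(\mathtt j\ n)=\varphi$. Thus $(x,y)$ is balanced. The case $R=\mathtt s\,(\mathtt q\ n)$ is symmetric.
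\end{enumerate}
It follows that $\mathtt p\ n\ R$ and $\mathtt q\ n\ R$ agree on the arguments $n\ 0\ \bar w$ and $n\ 1\ \bar w$, for all $R$ and $\bar w$. On $n\ i\ \bar w$ with $i\ge2$, both have the value $\varphi\vee v(R\ n\ i\ \bar w)$. On arguments that do not begin with $n$, both have the value $\top$. So $\mathtt p\ n\simeq\mathtt q\ n$, and Lemma~\ref{criterion} gives $\mathtt s\,(\mathtt p\ n)\simeq\mathtt s\,(\mathtt q\ n)$. By~\eqref{differ}, this contradicts faithfulness.

\emph{Step 3: the chain.} If $m\prec n$ in $\mathcal O$, then $v(\mathtt{less}\ m\ n)=\top$. Step~2 and the second clause for $\mathtt f$ give
\[
v(\mathtt f\ m\ m)<v(\mathtt j\ m)\le v(\mathtt f\ n\ n).
\]
The values of the false atoms $\mathtt f\ n\ n$, for $n\in\mathcal O$, form the required chain.
\end{proof}

\section{Locally Stratified Programs}\label{locally}

A program is \emph{locally stratified}~\cite{RS18} if its ground atoms can be given countable ordinal levels so that, in each ground clause, the level of the head is at least that of every positive body atom and greater than that of every negated one. Its well-founded model is then two-valued. The counterexample of~\cite{RS17} depends on an undefined atom, so one might expect these programs to behave like the stratified ones. They do not.

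\begin{thm}\label{local}
There is a locally stratified definitional program without function symbols whose well-founded model is not extensional.
\end{thm}
\begin{proof}
Put $\sigma=o\to o\to o$ and $\tau=\sigma\to o$. With $\mathtt A,\mathtt B:o$, $\mathtt K:\sigma$, $\mathtt R:\tau$ and $\mathtt Q:\tau\to\tau$, take the program
\[
\begin{array}{ll}
\mathtt{fst\ A\ B}\leftarrow\mathtt A & \mathtt{p\ R\ K}\leftarrow\mathtt{R\ K}\\
\mathtt{snd\ A\ B}\leftarrow\mathtt B & \mathtt{p\ R\ K}\leftarrow\mathtt{K\ (nt\ (R\ snd))\ ff}\\
\mathtt{nt\ A}\leftarrow\pnot\mathtt A & \mathtt{q\ R\ K}\leftarrow\mathtt{R\ K}\\
\mathtt{ff}\leftarrow\mathtt{ff} & \mathtt{q\ R\ K}\leftarrow\mathtt{K\ ff\ (nt\ (R\ fst))}\\
\mathtt{s\ Q\ K}\leftarrow\mathtt{Q\ (s\ Q)\ K}\qquad
\end{array}
\]
The only ground terms of type $\sigma$ are $\mathtt{fst}$ and $\mathtt{snd}$, and the only ones of type $\tau\to\tau$ are $\mathtt p$ and $\mathtt q$. Every $R\in U_\tau$ is obtained from $\mathtt{s\ p}$ or $\mathtt{s\ q}$ by applying $\mathtt p$ and $\mathtt q$ repeatedly.

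We define levels $\ell$ by structural recursion. Put
\[
\ell(\mathtt{ff})=0,\quad \ell(\mathtt{nt}\ A)=\ell(A)+1,\quad \ell(\mathtt{fst}\ A\ B)=\ell(A),\quad \ell(\mathtt{snd}\ A\ B)=\ell(B).
\]
For $R\in U_\tau$, write $\ell(R)$ for the pair of levels of $R\ \mathtt{fst}$ and $R\ \mathtt{snd}$. Put $\ell(\mathtt{s\ p})=(1,0)$ and $\ell(\mathtt{s\ q})=(0,1)$. If $\ell(R)=(i,j)$, put
\[
\ell(\mathtt p\ R)=(\max(i,j+1),\ j),\qquad \ell(\mathtt q\ R)=(i,\ \max(j,i+1)).
\]
The clauses other than the one for $\mathtt s$ respect these levels by construction. That clause does too, since $\ell(\mathtt{p\ (s\ p)})=(1,0)$ and $\ell(\mathtt{q\ (s\ q)})=(0,1)$. So the program is locally stratified.

Represent $R$ by the pair of well-founded values of $R\ \mathtt{fst}$ and $R\ \mathtt{snd}$. Then $\mathtt p$ and $\mathtt q$ act as the maps $p$ and $q$ of Section~\ref{overview}. The atoms $\mathtt{s\ p\ snd}$ and $\mathtt{p\ (s\ p)\ snd}$ form an unfounded set, so $\mathtt{s\ p}$ is represented by $(\mathit{true},\mathit{false})$. Symmetrically, $\mathtt{s\ q}$ is represented by $(\mathit{false},\mathit{true})$. Both maps fix both pairs, so every $R$ is represented by one of the two, and $\mathtt p\simeq\mathtt q$. Since $\mathtt{s\ p}\not\simeq\mathtt{s\ q}$, Lemma~\ref{criterion} applies.
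\end{proof}

\section{Equivalence with the Domain-Theoretic Semantics}\label{domain}

So far, predicates have been compared only on arguments that the program can name. We now show that $G$ is induced by functions defined on the full semantic domains of~\cite{CER14}. As in that paper, we assume that there is at least one individual constant.

Put $\mo{\iota}=U_\iota$, with equality for each $\sqsubseteq_\alpha$, and $\mo{o}=\V$. Let $\mo{\rho\to\pi}$ consist of the functions from $\mo{\rho}$ to $\mo{\pi}$ that preserve every $\sqsubseteq_\alpha$. The relations $\le$ and $\sqsubseteq_\alpha$ are defined pointwise on these functions. An \emph{interpretation} $I$ assigns an element of $\mo{\pi}$ to each predicate constant of type $\pi$. The meaning $\mo{E}_s(I)$ of a term or body, under an assignment $s$ to its variables, is defined compositionally, and ground terms of type $\iota$ denote themselves. We use the following results of~\cite[Sections~3, 5 and~6]{CER14}. The last is the fixed point theorem of~\cite{ER15}.
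\begin{enumerate}
\item[(D1)] Each $\mo{\pi}$ is a complete lattice with pointwise joins. If $x_j\sqsubseteq_\alpha y_j$ for all $j$, then $\bigvee_jx_j\sqsubseteq_\alpha\bigvee_jy_j$.
\item[(D2)] Negation and minimum preserve each $\sqsubseteq_\alpha$. The meaning of a term or body preserves each $\sqsubseteq_\alpha$ as a function of $I$ and of the value of each variable.
\item[(D3)] A map $\Phi$ on interpretations that preserves every $\sqsubseteq_\alpha$ has a fixed point $M$ such that $M\sqsubseteq I$ whenever $\Phi(I)\sqsubseteq I$.
\end{enumerate}
Note that $J\le I$ implies $J\sqsubseteq I$, as one sees by considering the least order at which they differ.

Let $\mathsf P^\flat$ be the set of clauses obtained from $\mathsf P$ by replacing only the existential variables with ground terms, in all possible ways. Define
\[
\Phi(I)(\mathsf p)\ d_1\cdots d_n=\bigvee\bigl\{\mo{B}_{\{V_i\mapsto d_i\}}(I)\ \big|\ (\mathsf p\ V_1\cdots V_n\leftarrow B)\in\mathsf P^\flat\bigr\}.
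\]
By (D1) and (D2), $\Phi$ maps interpretations to interpretations and preserves every $\sqsubseteq_\alpha$. Let $M$ be the fixed point given by (D3). The semantics of~\cite{CER14} is defined in the same way, except that an existential variable of type $\rho$ ranges over all of $\mo{\rho}$. For $\rho=\iota$ this makes no difference. So for a definitional program, $M$ is the minimum Herbrand model of~\cite{CER14}.

For positive definitional programs, the analogue of the next theorem is the main result of~\cite{CRS15}. Our proof uses a relation between semantic objects and terms in the manner of Plotkin's adequacy proof~\cite{Plo77}, with one relation for each order $\alpha$.

\begin{thm}[Equivalence]\label{equiv}
For every program $\mathsf P$ and every ground atom $A$, we have $\mo{A}(M)=G_{\mathsf P}(A)$. In particular, the semantics of~\cite{CER14} and~\cite{RS18} give the same value in $\V$ to every ground atom of a definitional program.
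\end{thm}
\begin{proof}
Put $H(A)=\mo{A}(M)$. Every clause of $\Gr$ is an instance of a clause of $\mathsf P^\flat$, and $\Phi(M)=M$. So $H$ is a model of $\Gr$, and $G\sqsubseteq H$. We prove $G=_\alpha H$ by induction on $\alpha$, which gives $G=H$. Assume $G=_{<\alpha}H$. By~\eqref{lex}, $G\sqsubseteq_\alpha H$, and it remains to show $H\sqsubseteq_\alpha G$.

Define $d\lhd E$, for $d\in\mo{\rho}$ and $E\in U_\rho$, by induction on $\rho$. At type $\iota$ it means $d=E$. At type $\rho_1\to\cdots\to\rho_n\to o$, where $n\ge0$, it means that
\begin{enumerate}
\item[(i)] $d=_{<\alpha}\mo{E}(M)$, and
\item[(ii)] $d\,e_1\cdots e_n\sqsubseteq_\alpha G(E\,D_1\cdots D_n)$ whenever $e_i\lhd D_i$ for all $i$.
\end{enumerate}
Semantic functions preserve $=_{<\alpha}$. Hence $d\lhd E$ and $e\lhd D$ imply $d\,e\lhd E\,D$.

\emph{Step 1: for each predicate constant $\mathsf p$ there is some $d\lhd\mathsf p$.} Let $t(x)=x$ if $x$ has order less than $\alpha$, and $t(x)=F_\alpha$ otherwise. Then $t(x)\sqsubseteq_\alpha x$, and $t(x)=t(y)$ exactly when $x=_{<\alpha}y$. The map $t$ preserves $\sqsubseteq_\beta$ for $\beta<\alpha$, because $t(x)=_\beta x$. It preserves $\sqsubseteq_\beta$ for $\beta\ge\alpha$, because $x\sqsubseteq_\beta y$ then implies $t(x)=t(y)$. So the equation $d\,\bar e=t(M(\mathsf p)\,\bar e)$ defines an element $d$ of the domain of $\mathsf p$, and it satisfies~(i). If $e_i\lhd D_i$ for all $i$, then
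\[
M(\mathsf p)\,\bar e\ =_{<\alpha}\ H(\mathsf p\,\bar D)\ =_{<\alpha}\ G(\mathsf p\,\bar D).
\]
Thus $d\,\bar e=t(G(\mathsf p\,\bar D))\sqsubseteq_\alpha G(\mathsf p\,\bar D)$, which is~(ii).

\emph{Step 2: the greatest related interpretation.} Put $N(\mathsf p)=\bigvee\{d\mid d\lhd\mathsf p\}$. By (D1), conditions (i) and~(ii) are preserved by nonempty joins. So $N(\mathsf p)\lhd\mathsf p$, and in particular $N=_{<\alpha}M$. Let $s$ be an assignment and $\theta$ a ground substitution with $s(V)\lhd\theta(V)$ for each variable $V$ concerned. Induction on terms gives $\mo{E}_s(N)\lhd E\theta$. Equalities have the same value under $s$ and $\theta$. Therefore, by (D2), every body $B$ satisfies
\begin{equation}\label{body}
\mo{B}_s(N)\sqsubseteq_\alpha G(B\theta).
\end{equation}

\emph{Step 3: $\Phi(N)\le N$.} It suffices to show $\Phi(N)(\mathsf p)\lhd\mathsf p$. Condition~(i) holds since $\Phi(N)=_{<\alpha}\Phi(M)=M$. For~(ii), let $e_i\lhd D_i$. The clauses of $\Gr$ with head $\mathsf p\,\bar D$ are exactly those obtained from the clauses for $\mathsf p$ in $\mathsf P^\flat$ by substituting $\bar D$ for the head variables. Take the join of~\eqref{body} over these clauses. By (D1) and Theorem~\ref{rw}, we get $\Phi(N)(\mathsf p)\,\bar e\sqsubseteq_\alpha G(\mathsf p\,\bar D)$.

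Now (D3) gives $M\sqsubseteq N$, and~\eqref{lex} gives $M\sqsubseteq_\alpha N$. For every ground atom $A$, by (D2) and Step~2,
\[
H(A)=\mo{A}(M)\sqsubseteq_\alpha\mo{A}(N)\sqsubseteq_\alpha G(A).\qedhere
\]
\end{proof}

The theorem shows that the range of existential predicate variables is the only source of disagreement between the two semantics. The example of~\cite{CRS15,RS18} shows a disagreement at type $\iota\to o$, and it adapts to every predicate type.

\begin{exa}\label{sharp}
Let $\mathtt r$ and $\mathtt Q$ have any predicate type, and take the clause $\mathtt r\ \bar V\leftarrow\mathtt Q\ \bar V$. To supply ground arguments, add a constant $\mathtt e$ with the clause $\mathtt e\ \bar X\leftarrow\mathtt e\ \bar X$ for each predicate type among the arguments of $\mathtt r$. Every clause has a positive body atom, so $\Gamma(\emptyset)=\emptyset$ and $G$ is constantly $F_0$. In~\cite{CER14}, however, $\mathtt Q$ may denote the constant function $T_0$, so $\mathtt r$ is constantly $T_0$.\qed
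\end{exa}

\section{Conclusions and Future Work}\label{conclusions}

For programs of arbitrary order, the infinite-valued logic is as small as Bezem's method permits. If the well-founded model is to be retained, only certain neighbouring values of finite order can be merged, and no other lattice avoids a chain of length $\ck$. The method also computes the same values as the domain-theoretic semantics on every definitional program.

Two questions remain. The proof of Theorem~\ref{lower} uses a function symbol to encode a recursive ordering, and we have not determined the corresponding ordinal for function-free programs. Also, the program of Theorem~\ref{local} has order five, while Theorem~\ref{second} excludes such examples only up to order two. We do not know the least order at which local stratification fails to guarantee extensionality.

\begin{thebibliography}{CCKR26}

\bibitem[BCC+24]{BCC24} B.~Bogaerts, A.~Charalambidis, G.~Chatziagapis, B.~Kostopoulos, S.~Pollaci and P.~Rondogiannis. The stable model semantics for higher-order logic programming. \emph{Theory Pract. Log. Program.} 24, 2024.

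\bibitem[Bez99]{Bez99} M.~Bezem. Extensionality of simply typed logic programs. In \emph{Proc. ICLP}, 1999.

\bibitem[Bez01]{Bez01} M.~Bezem. An improved extensionality criterion for higher-order logic programs. In \emph{Proc. CSL}, 2001.

\bibitem[CCKR26]{CCKR26} A.~Charalambidis, G.~Chatziagapis, B.~Kostopoulos and P.~Rondogiannis. Equilibrium semantics and strong equivalence for higher-order logic programs. arXiv:2606.02387, 2026.

\bibitem[C\'ER14]{CER14} A.~Charalambidis, Z.~\'Esik and P.~Rondogiannis. Minimum model semantics for extensional higher-order logic programming with negation. \emph{Theory Pract. Log. Program.} 14, 2014. arXiv:1405.3792.

\bibitem[CRS15]{CRS15} A.~Charalambidis, P.~Rondogiannis and I.~Symeonidou. Equivalence of two fixed-point semantics for definitional higher-order logic programs. In \emph{Proc. FICS}, 2015. arXiv:1509.03013.

\bibitem[CRS18]{CRS18} A.~Charalambidis, P.~Rondogiannis and I.~Symeonidou. Approximation fixpoint theory and the well-founded semantics of higher-order logic programs. \emph{Theory Pract. Log. Program.} 18, 2018. arXiv:1804.08335.

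\bibitem[\'ER15]{ER15} Z.~\'Esik and P.~Rondogiannis. A fixed point theorem for non-monotonic functions. \emph{Theoret. Comput. Sci.} 574, 2015. arXiv:1402.0299.

\bibitem[GL88]{GL88} M.~Gelfond and V.~Lifschitz. The stable model semantics for logic programming. In \emph{Proc. ICLP/SLP}, 1988.

\bibitem[Har68]{Har68} J.~Harrison. Recursive pseudo-well-orderings. \emph{Trans. Amer. Math. Soc.} 131, 1968.

\bibitem[Llo87]{Llo87} J.~W. Lloyd. \emph{Foundations of Logic Programming}, second edition. Springer, 1987.

\bibitem[Mil77]{Mil77} R.~Milner. Fully abstract models of typed $\lambda$-calculi. \emph{Theoret. Comput. Sci.} 4, 1977.

\bibitem[Plo77]{Plo77} G.~D. Plotkin. LCF considered as a programming language. \emph{Theoret. Comput. Sci.} 5, 1977.

\bibitem[RS17]{RS17} P.~Rondogiannis and I.~Symeonidou. The intricacies of three-valued extensional semantics for higher-order logic programs. \emph{Theory Pract. Log. Program.} 17, 2017. arXiv:1707.04704.

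\bibitem[RS18]{RS18} P.~Rondogiannis and I.~Symeonidou. Extensional semantics for higher-order logic programs with negation. \emph{Log. Methods Comput. Sci.} 14(2:19), 2018. arXiv:1701.08622.

\bibitem[RW05]{RW05} P.~Rondogiannis and W.~W. Wadge. Minimum model semantics for logic programs with negation-as-failure. \emph{ACM Trans. Comput. Log.} 6(2), 2005.

\bibitem[Sch95]{Sch95} J.~S. Schlipf. The expressive powers of the logic programming semantics. \emph{J. Comput. System Sci.} 51, 1995.

\bibitem[Spe61]{Spe61} C.~Spector. Inductively defined sets of natural numbers. In \emph{Infinitistic Methods}, Pergamon, 1961.

\bibitem[VG93]{VG93} A.~Van Gelder. The alternating fixpoint of logic programs with negation. \emph{J. Comput. System Sci.} 47, 1993.

\bibitem[VRS91]{VRS91} A.~Van Gelder, K.~A. Ross and J.~S. Schlipf. The well-founded semantics for general logic programs. \emph{J. ACM} 38(3), 1991.

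\bibitem[Wad91]{Wad91} W.~W. Wadge. Higher-order Horn logic programming. In \emph{Proc. ISLP}, 1991.

\end{thebibliography}

\end{document}
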